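\documentclass[a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbf T}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bpsi}{\overline\psi}
\newcommand{\bM}{\overline M}
\newcommand{\hM}{\widehat M}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\Scy}{S_{\mathrm{cycl}}}
\newcommand{\Sco}{S_{\mathrm{co}}}
\DeclareMathOperator{\sign}{sign}

\title{Cumulants in the Abelian sandpile model and uniform spanning tree\\ by a change of basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

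\begin{document}
\maketitle

\begin{abstract}
Chiarini, Cipriani, Rapoport and Ruszel found the scaling limits of the cumulants of the sandpile height-one field and of the spanning tree degree field, on $\Z^d$ and on the triangular lattice. We give one short proof for both fields and all these lattices. The cumulants are unchanged by an orthogonal change of basis among the edges at each vertex. In an eigenbasis of the local transfer-current matrix, the only permutations that survive the limit consist of one cycle and fixed points. The lattice constant comes out as a product over eigenvalues, and we check that it equals the original sum of determinants.
\end{abstract}

\section{Introduction}

\paragraph{Sandpiles, spanning trees and fermions.}
The height-one field of the Abelian sandpile model (ASM) marks the sites that carry the least possible amount of sand. Majumdar and Dhar \cite{MD91} expressed its correlations as determinants, and in the plane these were matched with the correlations of free symplectic fermions \cite{MR,Jeng}. D\"urre \cite{Durre} proved convergence of the cumulants for domains of $\Z^2$. Kassel and Wu \cite{KW} obtained scaling limits for correlations of the uniform spanning tree (UST) and of minimal sandpile configurations on a wide class of graphs.

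Chiarini, Cipriani, Rapoport and Ruszel \cite{CCRR} represented the height-one field and the UST degree field through the fermionic Gaussian free field (fGFF). Their main result is the following theorem, whose notation is explained in Section~\ref{sec:not}.

\begin{theorem}[{\cite[Sections 3 and 5]{CCRR}}]\label{thm:main}
Let $L$ be $\Z^d$, $d\ge2$, or the triangular lattice, and let $U\subset\R^d$ be a bounded domain with smooth boundary. Let $h$ be the height-one field and $\mathcal X$ the normalized degree field on $U/\eps\cap L$. There is an explicit constant $C_L$ such that, for every set $V$ of $n\ge2$ points of $U$,
\begin{align*}
\lim_{\eps\to0}\eps^{-dn}\kappa\big(h(v_\eps):v\in V\big)&=-(C_L)^n\,\cK_U(V),\\
\lim_{\eps\to0}\eps^{-dn}\kappa\big(\mathcal X_{v_\eps}:v\in V\big)&=-(-1/d)^n\,\cK_U(V),
\end{align*}
where
\[
\cK_U(V):=\sum_{\sigma\in\Scy(V)}\ \sum_{\eta:V\to\{e_1,\dots,e_d\}}\ \prod_{v\in V}\partial^{(1)}_{\eta(v)}\partial^{(2)}_{\eta(\sigma(v))}g_U(v,\sigma(v)).
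\]
\end{theorem}

\paragraph{Earlier proofs.}
The proof in \cite{CCRR} writes the cumulant as a sum over permutations of the edges at the marked points. Counting powers of $\eps$ leaves the permutations that visit each point once. These can still move arbitrarily among the edges at that point, and most of the work goes into this local motion. Permutations are paired by reflections, sorted by their entry and exit edges, and cut by a surgery whose signs must be tracked. The triangular lattice is treated separately. Rapoport \cite{Rap} unified the lattices and extended this approach to the indicators of a prescribed degree.

The same power counting appears in the earlier calculation of Jeng \cite{Jeng} on the full square lattice, which builds on \cite{MR}. There the local contribution is an inverse matrix inside a trace. More recently, Adame-Carrillo and Ruszel \cite{AR} identified local fields of the fGFF on $\Z^2$ with fields of the symplectic fermion theory. Elvidge and J\'arai \cite{EJ} used averaging over rotations to study the one-point function on planar lattices.

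\paragraph{Aim, results and novelty.}
We prove Theorem~\ref{thm:main} by removing the local motion before expanding. Both fields depend on the edges at a vertex only through how many of them belong to the tree. Their moments are therefore unchanged when the transfer-current matrix is conjugated by a block-diagonal orthogonal matrix. We choose the conjugation that diagonalizes the limiting block at each vertex. Every local move other than a fixed point then has vanishing weight, and the limit can be read off (Subsection~\ref{sec:core}). No cancellation, surgery or inversion of local matrices is needed.

The argument covers every function of the degree at once, including those of \cite{Rap}. It also gives a product formula for the constant. For instance,
\begin{equation}\label{eq:CZd}
C_{\Z^d}=\frac1d\Big(2\lambda-\frac{d}{d-1}\lambda^2\Big)^{d-1},\qquad \lambda:=1-G_0(o)+G_0(2e_1).
\end{equation}

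At a single vertex the invariance is familiar: the number of points of a determinantal process in a set has a law that depends only on the eigenvalues of the restricted kernel \cite{HKPV}. Our contribution is to use it at all the marked points together. The expansion in connected permutations and the power counting are as in \cite{CCRR}, and the reduction from sandpiles to trees is that of \cite{MD91}. We reprove all three. The only results we quote are the classical ones stated in Section~\ref{sec:not}.

\paragraph{Structure of the paper.}
Section~\ref{sec:not} fixes the notation, Section~\ref{sec:res} contains the precise statements, and Section~\ref{sec:proofs} proves them. Section~\ref{sec:univ} comments on other lattices.

\section{Notation and Preliminaries}\label{sec:not}

\paragraph{Lattices and sets.}
Write $[q]=\{1,\dots,q\}$, and let $e_1,\dots,e_d$ be the standard basis of $\R^d$. The lattice $L$ is either $\Z^d$ or, with $d=2$, the triangular lattice $\T$ generated by the sixth roots of unity. The set $E_o$ of neighbors of the origin $o$ consists of $q$ unit vectors, where $q=2d$ or $q=6$. A pair $(x,e)\in L\times E_o$ stands for the edge from $x$ to $x+e$. A subset of $L$ is \emph{independent} if no two of its points are neighbors. The good sets of \cite{CCRR} are independent.

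Put $\nabla_e u(x)=u(x+e)-u(x)$ and $\Delta=\sum_{e\in E_o}\nabla_e$, and let $\partial_e$ be the directional derivative. A superscript indicates the variable on which an operator acts. We write $K_A$ for the principal submatrix of $K$ indexed by $A$, with $\det K_\emptyset=1$. The permutations of $V$ that consist of a single cycle form the set $\Scy(V)$.

\paragraph{Green's functions.}
For finite $\Lambda\subset L$ let $G_\Lambda=(-\Delta_\Lambda)^{-1}$, extended by zero outside $\Lambda\times\Lambda$. The transfer-current matrix is
\[
M\big((x,e),(y,f)\big):=\nabla^{(1)}_e\nabla^{(2)}_fG_\Lambda(x,y).
\]
Let $qG_0$ be the Green's function of simple random walk on $L$ if $d\ge3$, and minus its potential kernel if $d=2$. Then $-\Delta G_0=\delta_o$, and $G_0$ is invariant under the orthogonal symmetries of $L$. We use two textbook estimates \cite[Theorems 4.3.1, 4.4.4 and 6.3.8]{LL}.
\begin{itemize}
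\item[(G1)] As $|x|\to\infty$, $G_0(x)=\gamma_L\Gamma(x)+\mathrm{const}+o(|x|^{2-d})$. Here $\Gamma$ is the fundamental solution of $-\sum_i\partial_{e_i}^2$, $\gamma_{\Z^d}=1$ and $\gamma_\T=1/\sqrt3$.
\item[(G2)] If $\Delta u=0$ and $|u|\le1$ within distance $R\ge1$ of $x$, then $|\nabla_eu(x)|\le c/R$ for $e\in E_o$, where $c$ depends only on $L$.
\end{itemize}
To evaluate constants we need some values of $a:=G_0(o)-G_0$. By symmetry $a=1/q$ on $E_o$. On $\Z^2$, $a(e_1+e_2)=1/\pi$ \cite[Section 15]{Spitzer}. On $\T$, with $z:=\sqrt3/\pi$, the values of $a$ at distances $\sqrt3$ and $2$ from $o$ are $z-\frac13$ and $\frac43-2z$ \cite{PR}.

For $U$ as in Theorem~\ref{thm:main} put $U_\eps=U/\eps\cap L$. For $v\in U$, let $v_\eps\in L$ be obtained by rounding down the coordinates of $v/\eps$ in a fixed basis of $L$. Let $g_U$ be the Dirichlet Green's function of $U$ with singularity $\gamma_L\Gamma$. This normalization makes $g_U$ the limit of the rescaled lattice Green's functions, which is how it is used in \cite{CCRR}.

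\paragraph{Cumulants.}
Given numbers $m(W)$ for $\emptyset\ne W\subseteq V$, their cumulants $\kappa(W)$ are determined recursively by
\begin{equation}\label{eq:cum}
m(W)=\sum_{\pi\text{ partition of }W}\ \prod_{B\in\pi}\kappa(B).
\end{equation}
When $m(W)$ is the expectation, or the fGFF state, of $\prod_{v\in W}F_v$, we write $\kappa(F_v:v\in V)$ for $\kappa(V)$.

\paragraph{Abelian sandpile model and uniform spanning tree.}
Consider a finite multigraph with a sink, and an integer function $\rho$ on the other vertices. Let $n_A(x)$ count the edges from $x$ to $A$. A nonempty set $A$ of non-sink vertices is \emph{forbidden} for $\rho$ if $\rho\le n_A$ on $A$. Call $\rho$ \emph{recurrent} if $\rho\le\deg$ and no set is forbidden. Taking singletons shows that then $\rho\ge1$. On a connected graph, the stationary law of the ASM is uniform on the recurrent configurations, and there are as many of these as spanning trees \cite{Dhar,MD92}. On a disconnected graph both counts are zero, since a component without the sink is forbidden whenever $\rho\le\deg$.

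Let $\cG$ be obtained from $L$ by merging $L\setminus\Lambda$ into a sink and erasing loops. For the stationary ASM on $\cG$, set $h(v)=\one_{\{\rho(v)=1\}}$. For the UST $\cT$ of $\cG$, set $\mathcal X_v=\deg_\cT(v)/q$. The transfer-current theorem \cite{BP} states that $\mathbb P(A\subseteq\cT)=\det M_A$ for any set $A$ of edges, each taken with one orientation.

\subsection{The fermionic Gaussian free field}

Take anticommuting generators $\psi_x,\bpsi_x$ for $x\in\Lambda$, and set them to zero outside $\Lambda$. The fGFF state is
\[
\langle F\rangle:=\frac1{\det(-\Delta_\Lambda)}\Big(\prod_{x\in\Lambda}\partial_{\bpsi_x}\partial_{\psi_x}\Big)\exp\Big(-\sum_{x,y\in\Lambda}\psi_x\Delta(x,y)\bpsi_y\Big)F .
\]
The pinned state of \cite{CCRR} takes the same values on these observables, because its prefactor annihilates every term containing a generator of the sink.

The elements $\zeta_{(x,e)}:=\nabla_e\psi(x)\nabla_e\bpsi(x)$ commute and have square zero. Wick's theorem \cite[Theorem A.16]{CSS} gives $\langle\prod_{s\in A}\zeta_s\rangle=\det M_A$. To a \emph{weight} $w:\{0,\dots,q\}\to\R$ we attach the observable
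\[
F_v^w:=\sum_{A\subseteq E_o}w(|A|)\prod_{e\in A}\zeta_{(v,e)} .
\]
The fields of \cite{CCRR} are $X_v=\frac1q\sum_{e}\zeta_{(v,e)}$ and $Y_v=\prod_e(1-\zeta_{(v,e)})$. Multiplying out, we see that $X_v$ and $X_vY_v$ are the observables with weights
\begin{equation}\label{eq:weights}
w_X(k)=\one_{\{k=1\}}/q,\qquad w_{XY}(k)=(-1)^{k-1}k/q .
\end{equation}

\subsection{The local transfer-current matrix}

The transfer-current matrix of the full lattice at the origin is the symmetric matrix
\[
\bM(e,f):=G_0(e-f)-G_0(e)-G_0(f)+G_0(o)=\tfrac2q-a(e-f),\qquad e,f\in E_o .
\]

\begin{lemma}\label{lem:star}
The matrix $\bM$ has an orthonormal eigenbasis $b_1,\dots,b_q$, with eigenvalues $\mu_1,\dots,\mu_q$, such that
\[
b_i(e)=\sqrt{d/q}\;e\cdot e_i\quad(i\le d),\qquad \mu_1=\dots=\mu_d,\qquad b_q\equiv q^{-1/2},\qquad\mu_q=1 .
\]
\end{lemma}

\begin{proof}
The vectors $b_1,\dots,b_d,b_q$ are orthonormal, because $\sum_ee=0$ and $\sum_eee^{\mathsf T}=(q/d)I$. The row sums of $\bM$ are $\Delta G_0(e)-\Delta G_0(o)=1$. The vector $\sum_f\bM(e,f)f$ is fixed by every orthogonal symmetry of $L$ that fixes $e$, so it equals $\mu e$ for a scalar $\mu$. The symmetries act transitively on $E_o$, so $\mu$ does not depend on $e$. Hence $\bM b_i=\mu b_i$ for $i\le d$. Complete the basis by the spectral theorem.
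\end{proof}

\section{Results}\label{sec:res}

The first two statements are exact in finite volume. In both, $V\subseteq\Lambda$ is a nonempty independent set and $(w_v)_{v\in V}$ are arbitrary weights.

\begin{theorem}[Fermionic representation]\label{thm:rep}
Let $\varphi_w(k)=\sum_jw(j)\binom kj$. Then
\[
\E\prod_{v\in V}\varphi_{w_v}(\deg_\cT(v))=\Big\langle\prod_{v\in V}F_v^{w_v}\Big\rangle,
\qquad
\E\prod_{v\in V}h(v)=\Big\langle\prod_{v\in V}X_vY_v\Big\rangle .
\]
\end{theorem}

In particular $X$ represents $\mathcal X$. Every function on $\{0,\dots,q\}$ is of the form $\varphi_w$.

Number $E_o$, so that the edges at $V$ are indexed by $V\times[q]$. We say that $(v,j)$ lies \emph{over} $v$, and write $A_v$ for the part of $A\subseteq V\times[q]$ over $v$. A permutation $\tau$ of $A$ defines a graph on $V$, in which $v$ and $v'$ are joined if $\tau$ maps an element over one to an element over the other. Let $\Sco(A)$ be the set of $\tau$ for which this graph is connected. For a matrix $K$ indexed by $V\times[q]$ put
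\begin{equation}\label{eq:conn}
\kappa_K(V):=\sum_{A\subseteq V\times[q]}\ \prod_{v\in V}w_v(|A_v|)\sum_{\tau\in\Sco(A)}\sign(\tau)\prod_{s\in A}K(s,\tau(s)).
\end{equation}

\begin{theorem}[Cumulants in finite volume]\label{thm:fin}
Restrict $M$ to the edges at $V$. For every block-diagonal orthogonal matrix $O$, with one $q\times q$ block for each $v\in V$,
\[
\kappa(F_v^{w_v}:v\in V)=\kappa_{O^{\mathsf T}MO}(V).
\]
\end{theorem}

With $O=I$ and the weights \eqref{eq:weights}, these are the finite-volume formulas of \cite{CCRR}. A different $O$ gives the scaling limit.

\begin{theorem}[Scaling limit of the cumulants]\label{thm:lim}
Let $V$ be a set of $n\ge2$ points of $U$, with weights $(w_v)_{v\in V}$, and let $\Lambda=U_\eps$. Then
\[
\lim_{\eps\to0}\eps^{-dn}\kappa(F^{w_v}_{v_\eps}:v\in V)=-\Big(\prod_{v\in V}C(w_v)\Big)\cK_U(V),
\]
where
\begin{equation}\label{eq:Cw}
C(w):=-\frac qd\sum_{B\subseteq\{2,\dots,q\}}w(|B|+1)\prod_{j\in B}\mu_j .
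\end{equation}
The convergence is uniform on compact sets of $n$-tuples of distinct points of $U$.
\end{theorem}

By uniformity, the limit may be integrated against $n$ test functions with disjoint compact supports in $U$. This gives the smeared version of the theorem in \cite{CCRR}. It remains to identify the constants.

\begin{proposition}[The constants]\label{prop:const}
We have $C(w_X)=-1/d$ and
\begin{equation}\label{eq:prod}
C_L:=C(w_{XY})=\frac1d\prod_{j=2}^{q-1}(1-\mu_j).
\end{equation}
In particular \eqref{eq:CZd} holds, and
\[
C_{\Z^2}=\frac2\pi-\frac4{\pi^2},\qquad
C_\T=\frac{162}{\pi^4}-\frac{99\sqrt3}{\pi^3}+\frac{99}{2\pi^2}-\frac5{4\sqrt3\,\pi}-\frac{25}{36}.
\]
Moreover, if $\bM^f$ denotes $\bM$ with row $f$ replaced by row $e_1$, then
\begin{equation}\label{eq:old}
C_L=\frac1d\sum_{e_1\in A\subseteq E_o}(-1)^{|A|}|A|\Big[\det\bM_{A\setminus\{e_1\}}-\sum_{f\in A\setminus\{e_1\}}(f\cdot e_1)\det\bM^f_{A\setminus\{e_1\}}\Big].
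\end{equation}
\end{proposition}

Formula \eqref{eq:old} is the expression for the constant in \cite{CCRR}. On $\Z^d$ only $f=-e_1$ contributes to its inner sum.

For small $\eps$ the points $v_\eps$ are distinct and form an independent subset of $U_\eps$. Theorem~\ref{thm:rep}, applied to all its subsets, shows that $h$ and $\mathcal X$ have the same cumulants there as $XY$ and $X$. Thus Theorem~\ref{thm:main} follows from Theorem~\ref{thm:lim} and Proposition~\ref{prop:const}.

\section{Proofs}\label{sec:proofs}

\subsection{Auxiliary results}

For a matrix $K$ indexed by $V\times[q]$ and for $W\subseteq V$, put
\[
m_K(W):=\sum_{A\subseteq W\times[q]}\ \prod_{v\in W}w_v(|A_v|)\,\det K_A .
\]

\begin{lemma}\label{lem:alg}
\textup{(a)} If $O$ is block-diagonal and orthogonal, then $m_{O^{\mathsf T}KO}=m_K$.

\textup{(b)} The cumulants of $m_K$ are given by \eqref{eq:conn}.
\end{lemma}

\begin{proof}
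(a) Let $D$ be the diagonal matrix with an indeterminate $t_v$ at every index over $v$. Then
\[
\det(I+DK)_{W\times[q]}=\sum_{A\subseteq W\times[q]}\ \prod_{v\in W}t_v^{|A_v|}\,\det K_A .
\]
Since $O$ is block-diagonal and commutes with $D$, this polynomial is unchanged when $K$ is replaced by $O^{\mathsf T}KO$. The number $m_K(W)$ is a fixed linear combination of its coefficients.

(b) Expand each determinant in $m_K(W)$ over permutations $\tau$ of $A$. The components of the graph of $\tau$ partition $W$. Giving $(A,\tau)$ amounts to giving this partition and a connected pair over each block. Weights, signs and matrix entries all factor over the blocks. Hence $m_K$ and $\kappa_K$ satisfy \eqref{eq:cum}.
\end{proof}

The next lemma is well known; compare \cite[Theorem 1]{KW}. For completeness we prove it, by the classical method of \cite{CFL}.

\begin{lemma}\label{lem:green}
Let $\Lambda=U_\eps$ and $e,f\in E_o$. As $\eps\to0$,
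\[
M\big((v_\eps,e),(v_\eps,f)\big)\to\bM(e,f),\qquad
\eps^{-d}M\big((v_\eps,e),(v'_\eps,f)\big)\to\partial^{(1)}_e\partial^{(2)}_fg_U(v,v'),
\]
locally uniformly in $v\in U$ and in $(v,v')\in\Omega:=\{(v,v')\in U^2:v\ne v'\}$ respectively.
\end{lemma}

\begin{proof}
Let $Z$ be the first point outside $U_\eps$ visited by simple random walk. By uniqueness for the discrete Dirichlet problem,
\begin{equation}\label{eq:split}
G_{U_\eps}(x,y)=G_0(x-y)-\E_xG_0(Z-y),\qquad x,y\in U_\eps .
\end{equation}
The last term is harmonic in each variable on $U_\eps$, and is $O(|\log\eps|)$ by (G1). By (G2), applied twice with $R$ of order $1/\eps$, its mixed differences at $(v_\eps,v_\eps)$ are $O(\eps^2|\log\eps|)$. This gives the first limit.

For the second, put $u=\eps^{2-d}G_{U_\eps}$ and let $(\eps x,\eps y)\to(v,v')\in\Omega$. By Donsker's theorem and the smoothness of $\partial U$, $\eps Z$ converges in law to the exit point $\xi$ from $U$ of Brownian motion started at $v$. Insert (G1) in \eqref{eq:split}. The additive constants cancel, as do the terms in $\log\eps$ when $d=2$, and so
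\[
u(x,y)\to\gamma_L\big(\Gamma(v-v')-\E_v\Gamma(\xi-v')\big)=g_U(v,v').
\]
As the approximating points were arbitrary, this convergence is locally uniform on $\Omega$. The estimates below are locally uniform too.

Away from the diagonal and the boundary, $u$ and its differences are harmonic in each variable. By (G2) the third differences of $u$ are therefore $O(\eps^3)$. So $Q:=\eps^{-2}\nabla^{(1)}_e\nabla^{(2)}_fu$ changes by $O(\eps)$ in one lattice step. For small $\delta>0$ and $m=\lfloor\delta/\eps\rfloor$, telescoping gives
\[
Q(v_\eps,v'_\eps)+O(\delta)=\frac1{m^2}\sum_{k,l=0}^{m-1}Q(v_\eps+ke,v'_\eps+lf)=\frac{\nabla^{(1)}_{me}\nabla^{(2)}_{mf}u(v_\eps,v'_\eps)}{(m\eps)^2}.
\]
As $\eps\to0$ the right side tends to $\delta^{-2}\nabla^{(1)}_{\delta e}\nabla^{(2)}_{\delta f}g_U(v,v')$. Now let $\delta\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:rep} and \ref{thm:fin}}

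Wick's theorem gives $\langle\prod_{v\in W}F_v^{w_v}\rangle=m_M(W)$ for $W\subseteq V$. Theorem~\ref{thm:fin} follows by Lemma~\ref{lem:alg}.

Since $V$ is independent, the edges at its points are all distinct. Also, $\binom{\deg_\cT(v)}j$ counts the sets of $j$ edges at $v$ that are contained in $\cT$. The transfer-current theorem thus gives $\E\prod_v\varphi_{w_v}(\deg_\cT(v))=m_M(V)$, which is the first identity of Theorem~\ref{thm:rep}.

For $w=w_{XY}$ the binomial theorem gives $\varphi_w(k)=\one_{\{k=1\}}/q$. Hence
\[
\Big\langle\prod_{v\in V}X_vY_v\Big\rangle=q^{-|V|}\,\mathbb P(\text{every $v\in V$ is a leaf of }\cT)=\frac{\#\{\text{spanning trees of }\cG-V\}}{\#\{\text{spanning trees of }\cG\}},
\]
because each $v\in V$ can be attached to a spanning tree of $\cG-V$ in $q$ ways. It remains to match the recurrent configurations of $\cG-V$ with those of $\cG$ that equal $1$ on $V$.

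Given $\rho:\Lambda\to\Z$ equal to $1$ on $V$, put $\rho'=\rho-n_V$ on $\Lambda\setminus V$. Then $\rho\le\deg_\cG$ if and only if $\rho'\le\deg_{\cG-V}$. If $A$ is forbidden for $\rho$, then $A\setminus V$ is nonempty by independence, and it is forbidden for $\rho'$ since $n_A-n_V\le n_{A\setminus V}$. If $A'$ is forbidden for $\rho'$, then $A'$ together with its neighbors in $V$ is forbidden for $\rho$. So $\rho\mapsto\rho'$ is the required bijection.\qed

\subsection{Proof of Theorem \ref{thm:lim}}\label{sec:core}

Apply Theorem~\ref{thm:fin} to the points $v_\eps$, labeled by $v\in V$. Let every block of $O$ have the columns $b_1,\dots,b_q$ of Lemma~\ref{lem:star}, and put $\hM=O^{\mathsf T}MO$. By orthonormality, $\sum_eb_i(e)\,e$ equals $\sqrt{q/d}\,e_i$ for $i\le d$ and vanishes for $i>d$. Since $\partial_e$ is linear in $e$, Lemma~\ref{lem:green} gives, for $v\neq v'$,
\begin{align}
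\hM\big((v,i),(v,j)\big)&\to\mu_i\one_{\{i=j\}},\label{eq:near}\\
\eps^{-d}\hM\big((v,i),(v',j)\big)&\to
\begin{cases}\frac qd\,\partial^{(1)}_{e_i}\partial^{(2)}_{e_j}g_U(v,v')&\text{if }i,j\le d,\\ 0&\text{otherwise.}\end{cases}\label{eq:far}
\end{align}

Consider a term $(A,\tau)$ of the finite sum $\eps^{-dn}\kappa_{\hM}(V)$. Call $s\in A$ a \emph{jump} if $s$ and $\tau(s)$ lie over different points. Since $\tau$ is a bijection, as many jumps enter each point as leave it. Since $\tau$ is connected and $n\ge2$, at least one jump leaves each point. Each jump contributes a factor $O(\eps^d)$ by \eqref{eq:far}. By \eqref{eq:near}, a fixed point contributes $O(1)$ and every remaining element contributes $o(1)$. So the term tends to zero unless there is exactly one jump $(v,i(v))$ over each $v$ and all other elements of $A$ are fixed.

In that case $\tau$ permutes the $n$ jumps among themselves, and by connectedness it does so in one cycle:
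\[
\tau(v,i(v))=\big(\sigma(v),i(\sigma(v))\big),\qquad\sigma\in\Scy(V).
\]
Thus $\sign(\tau)=(-1)^{n-1}$. The fixed points over $v$ form an arbitrary subset $B$ of $[q]\setminus\{i(v)\}$. By \eqref{eq:far}, only maps $i:V\to[d]$ contribute. The limit is therefore
\[
(-1)^{n-1}\sum_{\sigma\in\Scy(V)}\ \sum_{i:V\to[d]}\ \prod_{v\in V}\bigg[\frac qd\sum_{B\subseteq[q]\setminus\{i(v)\}}w_v(|B|+1)\prod_{j\in B}\mu_j\bigg]\,\partial^{(1)}_{e_{i(v)}}\partial^{(2)}_{e_{i(\sigma(v))}}g_U(v,\sigma(v)).
\]
As $\mu_1=\dots=\mu_d$, the bracket equals $-C(w_v)$ for every value of $i(v)$. This is the stated formula. The convergence is locally uniform because it is so in \eqref{eq:near} and \eqref{eq:far}.\qed

\subsection{Proof of Proposition \ref{prop:const}}

\paragraph{The product formula.}
For $w_X$ only $B=\emptyset$ contributes to \eqref{eq:Cw}, and it gives $-1/d$. For $w_{XY}$, using $\mu_q=1$,
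\[
C_L=-\frac1d\,\frac{\mathrm d}{\mathrm dt}\Big[t\prod_{j=2}^q(1-t\mu_j)\Big]_{t=1}=\frac1d\prod_{j=2}^{q-1}(1-\mu_j).
\]

\paragraph{Explicit values.}
The numbers $1-\mu_j$, $j<q$, are the eigenvalues of $I+(a(e-f))_{e,f}$ on the functions on $E_o$ with sum zero.

On $\Z^d$ put $\alpha=a(2e_1)$ and $\beta=a(e_1+e_2)$. Harmonicity of $a$ at $e_1$ gives $\alpha+(2d-2)\beta=1$. The odd functions, spanned by $b_1,\dots,b_d$, have eigenvalue $1-\alpha=\lambda$. The even functions with sum zero form a space of dimension $d-1$, with eigenvalue $1+\alpha-2\beta=2-\frac d{d-1}\lambda$. This proves \eqref{eq:CZd}. For $d=2$ we have $\lambda=2\beta=2/\pi$, which gives $C_{\Z^2}$.

On $\T$ the matrix is circulant. Its eigenvalue at frequency $k\not\equiv0\pmod 6$ is
\[
1+\tfrac13\cos\tfrac{k\pi}3+2\big(z-\tfrac13\big)\cos\tfrac{2k\pi}3+(-1)^k\big(\tfrac43-2z\big).
\]
This equals $z+\frac16$ for $k=\pm1$, the frequencies of $b_1$ and $b_2$. It equals $\frac52-3z$ for $k=\pm2$, and $4z-\frac43$ for $k=3$. Hence
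\[
C_\T=\tfrac12\big(z+\tfrac16\big)\big(\tfrac52-3z\big)^2\big(4z-\tfrac43\big)=18z^4-33z^3+\tfrac{33}2z^2-\tfrac5{12}z-\tfrac{25}{36},
\]
which is the stated value, as $z=\sqrt3/\pi$.

\paragraph{The sum of determinants.}
This step is needed only for the comparison with \cite{CCRR}. Let $N(e,f)=e\cdot f$ and
\[
\Phi(t)=\sum_{A\subseteq E_o}w(|A|)\det(\bM+tN)_A .
\]
By Lemma~\ref{lem:alg}(a), we may compute $\Phi$ in the basis $(b_j)$. There $\bM+tN$ is diagonal, with entries $\mu_j+t(q/d)\one_{\{j\le d\}}$. So $\Phi'(0)=-d\,C(w)$.

In the original basis, differentiate one column at a time. By symmetry each $e\in E_o$ makes the same total contribution. So $\Phi'(0)=q\sum_{A\ni e_1}w(|A|)D_A$, where $D_A$ is the determinant of $\bM_A$ with column $e_1$ replaced by $(f\cdot e_1)_{f\in A}$. Expand $D_A$ along that column. The cofactor of $e_1$ is $\det\bM_{A\setminus\{e_1\}}$. Exchanging rows $f$ and $e_1$ shows that the cofactor of $f\ne e_1$ is $-\det\bM^f_{A\setminus\{e_1\}}$. Thus $D_A$ is the bracket in \eqref{eq:old}. Equating the two values of $\Phi'(0)$ for $w=w_{XY}$ proves \eqref{eq:old}.\qed

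\begin{remark}
At a single point, Theorem~\ref{thm:rep} and \eqref{eq:near} give $\E h(v_\eps)\to p_L:=\frac1q\prod_{j<q}(1-\mu_j)$. Hence $C_L/p_L=q/(d(1-\mu_1))$. This explains the ratios $\pi$ on $\Z^2$ and $\big(\frac1{18}+\frac1{\sqrt3\pi}\big)^{-1}$ on $\T$ that were observed in \cite{CCRR}.
\end{remark}

\section{Towards universality}\label{sec:univ}

The proof of Theorem~\ref{thm:lim} uses the geometry of the lattice only through Lemmas~\ref{lem:star} and~\ref{lem:green}. Some local symmetry should be expected to matter, in view of the counterexamples for the one-point function in \cite{EJ}.

The blocks of $O$ may depend on the vertex, so the two types of vertices of the hexagonal lattice $\mathbf H$ cause no difficulty in Subsection~\ref{sec:core}. There $q=3$, and $\bM$ has entries $\frac23$ on the diagonal and $\frac16$ off it. Lemma~\ref{lem:star} then holds with $(\mu_1,\mu_2,\mu_3)=(\frac12,\frac12,1)$. Given the analog of Lemma~\ref{lem:green} for $\mathbf H$, which we do not prove here (see \cite{KW}), we obtain the degree constant $-\frac12$ and $C_{\mathbf H}=\frac14$.

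The September 2023 version of \cite{CCRR} anticipates $-\frac12$ and $\frac18$. As a check on our value, take the whole-plane Green's function $-\frac{\sqrt3}{2\pi}\log r$ of $\mathbf H$. Then $C_{\mathbf H}=\frac14$ corresponds to the covariance $-3/(32\pi^2r^4)$, which is the exact amplitude recorded in \cite[Section 4]{Liu}.

\end{document}
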